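\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[0]{label={\rm (\roman*)},leftmargin=*,itemsep=.2ex}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\half}{\tfrac12}
\newcommand{\quart}{\tfrac14}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
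\DeclareMathOperator{\GL}{GL}
\newenvironment{case}[1]{\par\medskip\noindent{\bfseries Case #1}.\em}{\unskip\par\smallskip}
\newenvironment{step}[1]{\par\medskip\noindent{\bfseries Step #1}.\em}{\unskip\par\smallskip}
\numberwithin{equation}{section}

\begin{document}

\title{Primitive $n$-generated axial algebras of Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dimension of a primitive $n$-generated axial algebra of Jordan type $\eta\neq\frac12$ is at most the order of the free commutative Moufang loop of exponent $3$ on $n-1$ generators, which is $3^{12}$ for $n=5$. For $\eta=\frac12$, in characteristic zero or sufficiently large, the same bound holds modulo an explicit ideal contained in the radical. The bound is attained for every $n$ and every $\eta$.
\end{abstract}

\maketitle

\section{Introduction}

Primitive axial algebras of Jordan type $\eta$ were defined by Hall, Rehren and Shpectorov \cite{HRS}. They are generated by idempotents, called \emph{axes}, that behave like primitive idempotents of a Jordan algebra, with the Peirce eigenvalue $\half$ replaced by $\eta$. Besides Jordan algebras, the class contains the \emph{Matsuo algebras} of all $3$-transposition groups.

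Such an algebra has dimension at most $3$ if it is generated by two axes \cite{HRS}, and at most $9$ if it is generated by three \cite{GSt}. De Medts, Rowen and Segev \cite{DRS} obtained the sharp bound $81$ for four axes and conjectured the bound $3^{12}$ for five. They also asked whether finitely many axes always generate a finite-dimensional algebra; see also \cite[Problem 4.9]{GSh}. We are interested in the quantitative form of this problem.

\begin{question}
What is the largest dimension of a primitive axial algebra of Jordan type generated by $n$ axes?
\end{question}

There is a natural candidate. Let $h(n)$ be the order of the free commutative Moufang loop of exponent $3$ on $n-1$ generators. Its first values are (see \cite{GrS})
\[
\begin{array}{c|ccccccc}
n&1&2&3&4&5&6&7\\ \hline
h(n)&1&3&9&81&3^{12}&3^{49}&3^{220}
\end{array}
\]
and there is an $n$-generated Matsuo algebra of dimension $h(n)$.

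Let $A^\perp$ be the radical of the Frobenius form of $A$. Consider the products $ab$ of two axes from the closure of the generating set, and let $K(A)$ be the span of those products that lie in $A^\perp$. We call $K(A)\subseteq A^\perp$ the \emph{flat ideal}. (See \S2 for the terminology.)

\begin{main}
Let $A$ be a primitive axial algebra of Jordan type $\eta$ over a field $\F$ of characteristic not $2$, generated by $n$ axes.
\begin{enumerate}
\item If $\eta\neq\half$, then $\dim A\leq h(n)$.
\item If $\eta=\half$, and $\operatorname{char}\F$ is zero or exceeds a constant depending only on $n$, then $\dim A/K(A)\leq h(n)$.
\end{enumerate}
Both bounds are attained for all $n$, $\eta$ and $\F$.
\end{main}

In particular, the conjecture of \cite{DRS} is true for $\eta\neq\half$. For $\eta=\half$ and in characteristic zero, it is true for all simple algebras, all baric algebras and all connected Jordan algebras, and so is its analogue for every $n$ (\cref{cor:classes}). We do not settle the conjecture completely: for $\eta=\half$, our bound does not cover the ideal $K(A)$, and small characteristics are not treated.

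For $\eta\neq\half$ the problem is one about $3$-transposition groups, by \cite{HRS}. Groups with few generators were studied by Hall and Soicher \cite{HSo}, and we deduce the bound for all $n$ from the classification of Cuypers and Hall \cite{CH}.

For $\eta=\half$ the Miyamoto group is usually infinite. Instead of the rewriting rules of \cite{DRS}, we use the observation that the values $1$ and $\quart$ of the Frobenius form \emph{agree modulo $3$}. We move the generators, without changing the algebra, until the axes span a $3$-adic lattice whose reduction is governed by a $3$-transposition group. The freedom to move them comes from the \emph{solid subalgebras} of Gorshkov, Shpectorov and Staroletov \cite{GSS} and Desmet \cite{Des}, whose results are essential for us. No classification of algebras of Jordan type $\half$ is needed.

\section{Primitive axial algebras of Jordan type}

Algebras are commutative, not necessarily associative, and defined over a field $\F$ with $\operatorname{char}\F\neq2$. We fix $\eta\in\F\setminus\{0,1\}$.

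\begin{definition}
\begin{enumerate}
\item An idempotent $a\neq0$ of an algebra $A$ is an \emph{axis} if $A=A_1\oplus A_0\oplus A_\eta$ is the sum of eigenspaces of $\ad_a\colon x\mapsto ax$, where $A_1=\F a$, $A_0A_0\subseteq A_0$, $A_0A_\eta\subseteq A_\eta$ and $A_\eta A_\eta\subseteq A_1+A_0$. Its \emph{Miyamoto involution} $\tau_a\in\Aut(A)$ is $1$ on $A_1+A_0$ and $-1$ on $A_\eta$.
\item $A$ is a \emph{primitive axial algebra of Jordan type $\eta$} if it is generated by a set $S$ of axes.
\item A set $Y$ of axes is \emph{closed} if $\tau_a(Y)\subseteq Y$ for all $a\in Y$. The \emph{closure} $\overline S$ of $S$ is the smallest closed set containing $S$. It is the union of the orbits of the elements of $S$ under $\langle\tau_a\mid a\in S\rangle$.
\end{enumerate}
\end{definition}

We have $g\tau_ag^{-1}=\tau_{g(a)}$ for $g\in\Aut(A)$. By \cite[Lemma 3.3 and Theorem~4.1]{HSS}, there is a unique symmetric bilinear form on $A$, the \emph{Frobenius form}, with $(xy,z)=(x,yz)$ and with $(a,a)=1$ for all axes $a$. It is $\Aut(A)$-invariant, and
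\begin{equation}\label{eq:tau}
\tau_a(x)=x+\tfrac2\eta(a,x)a-\tfrac2\eta ax .
\end{equation}
So every closed set spans a subalgebra, and $\overline S$ spans $A$. Following \cite{DRS}, we put $\epsilon_{a,b}:=1-\tfrac2\eta(a,b)$. For axes $a,b$, formula \eqref{eq:tau} gives
\begin{equation}\label{eq:eps}
\tau_a(b)-\tau_b(a)=\epsilon_{a,b}(b-a).
\end{equation}
Notice that $(a,b)=(a,ab)$. Thus $ab=0$ implies $\tau_a(b)=b$ and $(\tau_a\tau_b)^2=1$, whereas $\epsilon_{a,b}=0$ implies $\tau_a(b)=\tau_b(a)$ and $(\tau_a\tau_b)^3=1$. By the classification of $2$-generated algebras \cite[Theorem 1.1]{HRS},
\begin{equation}\label{eq:HRS}
\text{if $\eta\neq\half$, then distinct axes $a,b$ satisfy $ab=0$ or $\epsilon_{a,b}=0$.}
\end{equation}

\begin{definition}
The \emph{flat ideal} is $K(A):=\langle ab\mid a,b\in\overline S,\ ab\in A^\perp\rangle$.
\end{definition}

The name refers to the fact that such pairs $a,b$ are orthogonal, so they generate flat subalgebras in the sense of \cite{Des}.

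\begin{lemma}\label{lem:K}
$K(A)$ is an ideal, and $K(A/K(A))=0$.
\end{lemma}
\begin{proof}
Let $a\in\overline S$ and $x\in K(A)$. The subspace $K(A)$ is $\tau_a$-invariant, and $ax=\frac\eta2(x-\tau_a(x))$ by \eqref{eq:tau}. So $K(A)$ is an ideal. The quotient is generated by the images of the axes in $S$, and its radical is $A^\perp/K(A)$. This gives the second claim.
\end{proof}

\section{Fischer spaces}

The following description of Fischer spaces is convenient for taking quotients.

\begin{definition}
A \emph{Fischer space} is a set $D$ with permutations $\sigma_x$ ($x\in D$) such that, for all $x,y\in D$, we have $\sigma_x^2=1$, $\sigma_x(x)=x$, $\sigma_{\sigma_x(y)}=\sigma_x\sigma_y\sigma_x$, and
\[
\sigma_x(y)=\sigma_y(x)\qquad\text{or}\qquad\bigl(\sigma_x(y)=y\text{ and }\sigma_y(x)=x\bigr).
\]
A \emph{subspace} is a subset closed under $(x,y)\mapsto\sigma_x(y)$. We call $D$ \emph{connected} if $G=\langle\sigma_x\mid x\in D\rangle$ is transitive on $D$, and a \emph{Hall triple system} if $\sigma_x(y)=\sigma_y(x)$ for all $x,y$.
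\end{definition}

Let $D$ be connected with $|D|>1$. Then $x\mapsto\sigma_x$ is injective: if $\sigma_x=\sigma_y$ and $z$ is a point moved by $\sigma_x$, then $\sigma_z(x)=\sigma_x(z)=\sigma_y(z)=\sigma_z(y)$. In this way $D$ becomes a conjugacy class of $3$-transpositions in the centre-free group $G$. Finitely generated Fischer spaces are finite, by \cite[Theorem (1.3)]{CH}.

\begin{example}\label{ex:hall}
A commutative Moufang loop of exponent $3$ is a Hall triple system with $\sigma_x(y)=(xy)^{-1}$. Every Hall triple system arises in this way, with any chosen point as the identity, and the subspaces through that point are the subloops \cite[Chapter I]{Man}. So the largest $n$-generated Hall triple system $D$ has $h(n)$ points.

Its Matsuo algebra has basis $D$ and products $x^2=x$ and $xy=\frac\eta2(x+y-\sigma_x(y))$ for $x\neq y$. By \cite[Theorem 6.5]{HRS}, this is a primitive axial algebra of Jordan type $\eta$. It is $n$-generated of dimension $h(n)$, and its flat ideal is zero because $(x,y)=\frac\eta2$ for $x\neq y$.
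\end{example}

\begin{lemma}\label{lem:growth}
For $n\geq2$, we have $h(n)\geq3^{1+\binom{n-2}{2}}h(n-1)$. In particular, $h(n_1)+h(n_2)\leq h(n_1+n_2)$ for all $n_1,n_2\geq1$.
\end{lemma}
\begin{proof}
Consider the free loop on $x_1,\dots,x_{n-1}$. The kernel of the retraction killing $x_{n-1}$ has order $h(n)/h(n-1)$. It contains $x_{n-1}$ and the associators $(x_i,x_j,x_{n-1})$ with $i<j\leq n-2$. Project onto the free loops on $\{x_i,x_j,x_{n-1}\}$. Each of these associators is central of order $3$ in its own projection and trivial in the others, and $x_{n-1}$ contributes a further factor $3$.
\end{proof}

We will use the classification of Cuypers and Hall in the following form. The labels are those of \cite[\S2]{CH}; the class sizes are tabulated in \cite{HSh}.

\begin{theorem}[{\cite[Theorem (1.1) and \S2]{CH}}]\label{thm:CH}
Let $G$ be a finite group generated by a conjugacy class $D$ of $3$-transpositions. Up to the centre, one of the following holds.
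\begin{enumerate}
\item\label{CH:1} {\rm(PR1)} $D$ is a Hall triple system.
\item\label{CH:2} {\rm(PR7)} $G$ is one of five exceptional groups, and $|D|\leq306936$.
\item\label{CH:3} {\rm(PR2)} $D$ consists of the $|T|\binom m2$ conjugates of a transposition in a wreath product $T\wr\Sym(m)$, with $m\geq4$.
\item\label{CH:4} {\rm(PR6 in dimension $3$, PR17)} $G$ has a normal $2$-subgroup whose orbits on $D$ form the affine plane of order $3$.
\item\label{CH:5} {\rm(All other types)} $G=V\rtimes H$ and $D=E^V$, where $V$ is abelian and $H$ is generated by a class $E$ of $3$-transpositions. There is an irreducible $H$-module $M$ such that, for $e\in E$ and some $m\geq4$,
\[
1<q:=|[M,e]|\leq9,\quad|M|=q^m,\quad|E|\leq4^m,\quad|[V,e]|\leq|\Hom_H(V,M)|^2 .
\]
\end{enumerate}
\end{theorem}

The numerical conditions in \ref{CH:5} are read off from the list, as follows. The module $M$ is the natural module of a symplectic or orthogonal group over $\F_2$, an orthogonal group over $\F_3$ or a unitary group over $\F_4$, with $q=2,3,4$, respectively. Otherwise, it is the reflection module for one of PR8--PR12, with $(q,m)=(4,6)$, $(3,7)$, $(3,8)$, $(9,5)$, $(9,4)$. Up to the centre, $H$ is the corresponding linear group or a non-split extension of $M$ by it. Finally, $V$ is a direct sum of copies of $M$ and, in a few cases with $q\in\{3,4\}$, of self-extensions $V'$ of $M$ with $|[V',e]|=q^2$.

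\begin{theorem}\label{thm:fischer}
A Fischer space generated by $n$ points has at most $h(n)$ points.
\end{theorem}
\begin{proof}
We use induction on $n$. Points in different orbits fix each other, so each orbit is generated by the generators it contains. By \cref{lem:growth}, we may assume that the space $D$ is connected.

For $n\leq3$ the result is classical. A connected space that needs exactly four generators has $10$, $12$, $18$ or $36$ points, or is a Hall triple system with $27$ or $81$ points \cite[Proposition (4.2)]{HSo}. So let $n\geq5$. Cases \ref{CH:1} and \ref{CH:2} of \cref{thm:CH} are clear, as $306936<3^{12}$.

\begin{case}{1}
$D$ is as in \ref{CH:3}.
\end{case}
A point consists of an edge on $\{1,\dots,m\}$ and a label in $T$. Some $m-1$ generators lie over a spanning tree, and after conjugation in $T^m$ their labels are trivial. The labels $t_1,\dots,t_k$ of the other $k=n-m+1$ generators then generate $T$. Hence the $3|T|$ points over $\{1,2,3\}$ are generated by $k+2\leq n-1$ points: two with trivial label, and $k$ with labels $t_i$. By induction and \cref{lem:growth},
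\[ |D|\leq\tfrac13\tbinom{n+1}2h(n-1)\leq h(n). \]

\begin{case}{2}
$D$ is as in \ref{CH:5}.
\end{case}
We count cocycles, in the manner of Gasch\"utz. Write the generators as $v_ie_i$ with $e_i\in E$ and $v_i\in[V,e_i]$. Distinct pairs $(\varphi,u)\in\Hom_H(V,M)\times M$ give distinct cocycles $G\to M$, $vg\mapsto\varphi(v)+u-gu$ (where $v\in V$, $g\in H$). Such a cocycle is determined by its values on the generators, and these lie in the subspaces $[M,e_i]$. So $|\Hom_H(V,M)|\,q^m\leq q^n$. Therefore $m\leq n$, and
\[ |D|=|E|\,|[V,e]|\leq4^m81^{n-m}\leq256\cdot81^{n-4}\leq h(n), \]
since $h(5)=3^{12}$ and $h(n)\geq81\,h(n-1)$.

\begin{case}{3}
$D$ is as in \ref{CH:4}.
\end{case}
We take $G$ centre-free. Some three generators generate a subspace $E$ that maps onto the affine plane, and hence bijectively. Let $H=\langle E\rangle$. For $p\in E$, let $F_p$ be the fibre containing $p$; its elements commute. The group $N_p=\langle p'p''\mid p',p''\in F_p\rangle$ is an elementary abelian $2$-group that centralizes $F_p$ and preserves every fibre. So these groups normalize each other, and $[N_p,N_r]\leq N_p\cap N_r$.

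If $\{p,r,s\}$ is a line of $E$, then $p'\mapsto s':=r^{p'}=s^{pp'}$ is a bijection $F_p\to F_s$, and
\begin{equation}\label{eq:line}
ss'=(pp')^s(pp').
\end{equation}
Fix $x,y,w\in E$ not on a line. Then $F_x\cup F_y\cup F_w$ generates $G$, so $N_x\cap N_y\cap N_w=1$. It follows that $\langle N_x,N_y,N_w\rangle$ is nilpotent of class at most $2$.

Let $D_1,\dots,D_k$, where $k=n-3$, be the subspaces generated by $E$ and one further generator. By the list above, $|D_i|$ is $9$ or $36$. (In the space with $18$ points, each point commutes with three others, so it cannot have fibres of size $2$.) Put $U_{i,p}=\langle pp'\mid p'\in D_i\cap F_p\rangle$.

We claim that $|U_{i,p}|\leq4$. If $|D_i|=36$, the four elements $pp'$ induce a regular four-group on every other fibre of $D_i$. So their product centralizes $H$. It therefore lies in every $N_r$ and is trivial, as claimed.

Let $U_p=\prod_iU_{i,p}$ and $N=\langle U_p\mid p\in E\rangle$. Then $H$ normalizes $N$ and $G=HN$, so $F_x=x^N$. By \eqref{eq:line}, $N=\langle U_x,U_y,U_w\rangle$, whence $N'=[U_x,U_y][U_x,U_w][U_y,U_w]$. The first two factors centralize $x$. Each group $\langle U_{i,p}\mid p\in E\rangle$ moves $x$ to at most four points, so $|N:C_N(x)N'|\leq4^k$. Thus
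\[ |F_x|\leq4^k\,|[U_y,U_w]| . \]
The point $z=y^w$ interchanges $U_y$ and $U_w$ and centralizes $[U_y,U_w]$. So the biadditive map $(u,v)\mapsto[u,v^z]$ on $U_y$ is symmetric. Since $U_y$ has rank at most $2k$, we get $|[U_y,U_w]|\leq2^{k(2k+1)}$ and
\[ |D|\leq9\cdot2^{k(2k+3)}. \]
This is less than $h(n)$ for $n=5,6$. For $n\geq7$, passing from $n-1$ to $n$ multiplies it by $2^{4n-11}\leq3^{1+\binom{n-2}2}$, so \cref{lem:growth} finishes the proof.
\end{proof}

\section{Method}

Until the end of the proof of \cref{thm:C}, we assume that $\eta=\half$ and $\F=\C$, and that $A$ is generated by a set $S$ of $n$ axes. So $\epsilon_{a,b}=1-4(a,b)$, and in particular
\[ (a,b)=1\implies\epsilon_{a,b}=-3 . \]
We fix a field isomorphism $\C\cong\overline{\Q}_3$ and write $|\cdot|_3$ for the resulting $3$-adic absolute value on $\C$. The word ``bounded'' will always refer to $|\cdot|_3$, while ``entire'' refers to the usual complex structure.

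Our aim is to find generators to which the next proposition applies.

\begin{proposition}\label{pr:mod3}
Suppose that $A$ is finite-dimensional and is generated by $n$ axes whose closure $Y$ is bounded. Suppose also that all $a,b\in Y$ satisfy $ab=0$ or $|\epsilon_{a,b}|_3<1$. Then $\dim A\leq h(n)$.
\end{proposition}
\begin{proof}
Choose a basis of $A$. Some finite extension $L$ of $\Q_3$ contains the structure constants, the coefficients of the form and the coordinates of the generators. Let $\mathcal O$ be its valuation ring, with maximal ideal $\mathfrak m$. Then $Y$ is a bounded spanning subset of $L^{\dim A}$, so its $\mathcal O$-span $\Lambda$ is free of rank $\dim A$. Each $\tau_a$ with $a\in Y$ preserves $\Lambda$. By hypothesis, the form is $\mathcal O$-valued on $Y$, and hence on $\Lambda$.

Let $D$ be the image of $Y$ in $\Lambda/\mathfrak m\Lambda$. For $a,b\in Y$, the image of $\tau_a(b)$ depends on $b$ only through its image. By \eqref{eq:eps}, the same holds for $a$. So the $\tau_a$ induce permutations of $D$ indexed by $D$. By \eqref{eq:eps} and the hypothesis, these make $D$ an $n$-generated Fischer space. As $D$ spans $\Lambda/\mathfrak m\Lambda$, \cref{thm:fischer} gives $\dim A\leq|D|\leq h(n)$.
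\end{proof}

We will move axes inside solid subalgebras.

\begin{definition}
A pair of axes $a,b$ is \emph{solid} if every primitive idempotent of the subalgebra they generate is an axis of $A$. It is \emph{linked} if it is solid and $(a,b)\neq0$. For $x,y\in A$, we put $\partial_{x,y}:=[\ad_x,\ad_y]$.
\end{definition}

\begin{theorem}[{\cite{GSS}, \cite[Theorems 1.1--1.3]{Des}}]\label{thm:solid}
Let $a,b$ be axes of $A$.
\begin{enumerate}
\item If $(a,b)\neq\quart$, then the pair $a,b$ is solid.
\item The pair $a,b$ is solid if and only if $\partial_{a,b}$ is a derivation of $A$.
\item An algebra spanned by pairwise solid axes is a Jordan algebra.
\end{enumerate}
\end{theorem}

Let $a,b$ be linked, and let $B$ be the subalgebra they generate. By \cite[\S3]{Des}, the primitive idempotents of $B$ form a curve $c\colon\C\to B$ with
\[ c(0)=a,\qquad c(1)=b,\qquad\tau_{c(s)}(c(t))=c(2s-t). \]
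There are two cases. If $(a,b)=1$, then $c$ is a polynomial (the \emph{baric} case). Otherwise, $c(t)=\lambda v_++v_0+\lambda^{-1}v_-$ with $\lambda=\exp(t\ell)$, for some basis $v_+,v_0,v_-$ of $B$ and some $\ell\neq0$ (the \emph{toric} case). We put
\[ \gamma_{a,b}(t):=\tau_{c(t)}\tau_a . \]

\begin{lemma}\label{lem:gamma}
Let $a,b$ be linked. Then $\gamma_{a,b}(t)=\exp(t\delta)$ for an algebraic derivation $\delta$ of $A$. Moreover, $\tau_a\delta\tau_a=-\delta$ and $\delta=4\partial_{\delta(a),a}$, where $\delta(a)\in B$.
\end{lemma}
\begin{proof}
Write $\gamma=\gamma_{a,b}$. By \eqref{eq:tau}, $\gamma$ is entire with values in a finite-dimensional space of operators. We have
\[ \tau_a\gamma(t)\tau_a=\gamma(-t)=\gamma(t)^{-1},\qquad\gamma(t)\gamma(s)\gamma(t)=\gamma(s+2t). \]
So $\gamma(kt)=\gamma(t)^k$ for all integers $k$. Hence $\gamma(s+t)=\gamma(s)\gamma(t)$ for rational $s,t$, and thus for all $s,t$. Therefore $\gamma(\C)$ spans a finite-dimensional algebra, and $\delta=\gamma'(0)$ is an algebraic derivation with $\gamma(t)=\exp(t\delta)$, $\tau_a\delta\tau_a=-\delta$ and $\delta(a)\in B$.

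Finally, $\delta$ interchanges the subspaces $A_{1/2}$ and $A_1+A_0$ for $a$, so $\partial_{\delta(a),a}=[[\delta,\ad_a],\ad_a]=\quart\delta$.
\end{proof}

\section{Classes of axes}

We now divide the axes into families that span Jordan algebras and are permuted like the points of a Fischer space.

\begin{definition}
Let $X$ be the smallest closed set of axes that contains $S$ and contains the curve $c(\C)$ of each of its linked pairs. Let
\[ G:=\langle\tau_a\mid a\in S\rangle,\qquad N:=\langle\tau_b\tau_a\mid a,b\in X\text{ linked}\rangle . \]
The orbits of $N$ on $X$ are the \emph{classes}, and $\Pi$ is the set of classes.
\end{definition}

Every $\tau_a$ with $a\in X$ normalizes $N$. Hence the coset $\tau_aN$ depends only on the class $C$ of $a$, and it induces a permutation $\sigma_C$ of $\Pi$ fixing $C$.

\begin{proposition}\label{pr:classes}
\begin{enumerate}
\item\label{cl:1} Linked axes of $X$ lie in the same class, and so does their curve.
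\item\label{cl:2} For distinct classes $C,C'$, the form is constant on $C\times C'$, with value $0$ or $\quart$.
\item\label{cl:3} Any two axes in a class $C$ form a solid pair, and $\langle C\rangle$ is a Jordan algebra.
\item\label{cl:4} $\Pi$ is a finite Fischer space, generated by the classes that meet $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
\item Let $a,b\in X$ be linked and let $t\in\C$. For $s$ outside a discrete set, neither $(c(s),a)$ nor $(c(s),c(t))$ lies in $\{0,\quart\}$. So $\gamma_{a,b}(t)=\tau_{c(t)}\tau_{c(s)}\cdot\tau_{c(s)}\tau_a\in N$. Now use $c(t)=\gamma_{a,b}(t/2)(a)$.
\item Every element of $N$ is a product of elements $\gamma_{a,b}(1)$. Replacing $1$ by $t$, we see that any two points of a class are joined, inside that class, by an entire curve with finite-dimensional span. By \ref{cl:1} and \cref{thm:solid}, the form takes only the values $0$ and $\quart$ on $C\times C'$. So it is constant.
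\item Let $a,b\in C$, and join $a=b(0)$ to $b=b(1)$ by such a curve. For $t$ near $0$, we have $(a,b(t))\neq\quart$, so $\partial_{a,b(t)}$ is a derivation. By analytic continuation, this holds for all $t$. Since $C$ is closed, $\langle C\rangle$ is a subalgebra, and \cref{thm:solid} applies.
\item Let $a\in C$ and $b\in C'\neq C$. If $(a,b)=\quart$, then $\sigma_C(C')=\sigma_{C'}(C)$ by \eqref{eq:eps}. If $(a,b)=0$, then $(\tau_a(b),b)=1$ by \eqref{eq:tau}, so $\sigma_C(C')=C'$ by \ref{cl:2}; likewise $\sigma_{C'}(C)=C$. Thus $\Pi$ is a Fischer space. The union of the classes that meet $\overline S$ is closed and, by \ref{cl:1}, contains the curves of its linked pairs. So it equals $X$. Hence $\Pi$ is generated as stated, and is finite.\qedhere
\end{enumerate}
\end{proof}

We call distinct classes \emph{perpendicular} or \emph{adjacent} according as the constant in \ref{cl:2} is $0$ or $\quart$. The next lemma is the only place where the flat ideal enters.

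\begin{lemma}\label{lem:flat}
If $K(A)=0$, then $CC'=0$ for all perpendicular classes $C,C'$.
\end{lemma}
\begin{proof}
Let $a\in C$ and $b\in C'$. Then $4ab=b-\tau_a(b)=a-\tau_b(a)$. The first difference is orthogonal to every class other than $C'$, and the second to every class other than $C$. So $ab\in A^\perp$.

For any class $C$, let $J_C$ be the subalgebra $\langle C\cap\overline S\rangle$. We have shown that $J_CJ_{C'}=0$ for perpendicular classes, so it suffices to prove that $X':=\bigcup_C(C\cap J_C)$ equals $X$.

Let $x\in C\cap J_C$ and $y\in C'\cap J_{C'}$. If $C=C'$, then $\tau_x(y)\in J_C$, and $J_C$ contains the curve of $x,y$ when they are linked. If $C,C'$ are perpendicular, then $\tau_x(y)=y$. If they are adjacent, write $x=\sum\lambda_ia_i$ with $a_i\in C\cap\overline S$. Then $\sum\lambda_i=4(x,y)=1$, and
\[ \tau_x(y)=y+x-4xy=\textstyle\sum\lambda_i\tau_{a_i}(y)\in J_{\sigma_C(C')}. \]
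So $X'=X$ by the minimality of $X$.
\end{proof}

In order to use algebraic groups, we first need a qualitative finiteness statement.

\begin{proposition}\label{pr:finite}
The algebra $A$ is finite-dimensional.
\end{proposition}
\begin{proof}
Let $\g_C=\langle\partial_{a,b}\mid a,b\in C\rangle$ and $\g=\sum_{C\in\Pi}\g_C$. These are spaces of derivations.

\begin{step}{1}
$\g$ is a Lie algebra, and each $\g_C$ is an ideal.
\end{step}
Let $a,b\in C$ and $x\in C'\neq C$. The form is constant on $C\times C'$, and $(a,\tau_b(x))=(\tau_b(a),x)=(a,x)$. So \eqref{eq:tau} gives
\[ a(bx)=\tfrac1{16}(1-\tau_a)(1-\tau_b)(x)+(a,x)ab , \]
and hence $\partial_{a,b}(x)=\frac1{16}(\tau_a\tau_b-\tau_b\tau_a)(x)\in\langle C'\rangle$. Thus $\g$ preserves the span of every class. The claim follows, because $[\delta,\partial_{x,y}]=\partial_{\delta(x),y}+\partial_{x,\delta(y)}$ for every derivation $\delta$.

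\begin{step}{2}
$\g$ is locally finite.
\end{step}
Let $B$ be generated by finitely many axes $e$ from one class $C$. As in the treatment of extremal elements in \cite{CSUW}, filter $B$ by the degree in these generators. Since $2e(ex)-e^2x=(e,x)e$, the associated graded Jordan algebra is generated by finitely many absolute zero divisors. By Zelmanov's theorem \cite{Zel}, such a Jordan algebra is nilpotent. So $B$ is finite-dimensional, and so is the Lie algebra $\langle\partial_{x,y}\mid x,y\in B\rangle$. Hence $\g_C$ is locally finite.

It remains to see that a sum of two locally finite ideals $I,J$ is locally finite; this is the classical argument of Hirsch, Plotkin and Baer. Let $P\leq I$ and $Q\leq J$ be finite-dimensional subalgebras. Then $P+[P,Q]$ generates a finite-dimensional subalgebra $P_1\leq I$. The subspace $Q+(P_1\cap J)$ is $P$-invariant, so it generates a finite-dimensional $P$-invariant subalgebra $Q_1\leq J$. Now $P+Q_1$ is a finite-dimensional subalgebra containing $P$ and $Q$.

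\begin{step}{3}
$G$ spans a finite-dimensional space of operators.
\end{step}
The group $GN/N$ is generated by a finite normal set of elements of order at most $2$, so it is finite by Dietzmann's lemma. Hence $G\cap N$ is finitely generated. By \cref{lem:gamma}, it lies in a group $N_0=\langle\exp(t\delta_i)\mid t\in\C,\ 1\leq i\leq k\rangle$, where the $\delta_i\in\g$ are algebraic.

By Step 2, the $\delta_i$ generate a finite-dimensional Lie algebra $\h$. Their $N_0$-conjugates span a subspace of $\h$ that is invariant under each $[\delta_i,\cdot\,]$, and hence equals $\h$. So $\h$ has a basis of algebraic operators. By the Poincar\'e--Birkhoff--Witt theorem, it generates a finite-dimensional unital associative algebra. This algebra contains $G\cap N$, which has finite index in $G$.

\smallskip
Since $A$ is spanned by $G(S)$, the proposition follows.
\end{proof}

Each $\gamma_{a,b}(\C)$ is now a closed connected subgroup of $\GL(A)$ of dimension at most $1$. It is unipotent in the baric case, and a non-trivial torus in the toric case. These subgroups generate $N$, so $N$ is a connected algebraic group \cite[Proposition 2.2]{Bor}. We treat the two possible situations in turn.

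\begin{lemma}\label{lem:baric}
If $(a,b)=1$ whenever $a,b$ lie in the same class, then $\overline S$ is bounded.
\end{lemma}
\begin{proof}
Let $U$ be the unipotent radical of $N$, let $a\in X$, and let $\theta$ be the automorphism of the reductive group $N/U$ induced by $\tau_a$. For $g\in N$, the element $g\tau_ag^{-1}\tau_a=\gamma_{a,g(a)}(1)$ is unipotent.

Take a faithful rational representation of $(N/U)\rtimes\langle\theta\rangle$. Its trace form on the Lie algebra is non-degenerate and $\theta$-invariant, so it is non-degenerate on the $(-1)$-eigenspace $\mathfrak p$ of $\theta$. For $\xi\in\mathfrak p$, all elements $\exp(2t\xi)=\exp(t\xi)\,\theta(\exp(t\xi))^{-1}$ are unipotent, so $\xi$ is nilpotent. Hence the trace form vanishes on $\mathfrak p$. It follows that $\mathfrak p=0$ and $\theta=1$.

So $\tau_aU$ depends only on the class of $a$, and $GU/U$ is finite by Dietzmann's lemma. Thus $G\cap U$ is a finitely generated unipotent group. Put it in triangular form, and rescale the basis so that its generators have $3$-adically integral entries. This shows that $G\cap U$ is bounded. Hence so are $G$ and $\overline S=G(S)$.
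\end{proof}

\begin{proposition}\label{pr:section}
Suppose that $\Pi$ is connected, that perpendicular classes annihilate each other, and that some class contains axes $a,b$ with $(a,b)\neq1$. Then there is a closed set $E\subseteq X$ that meets each class exactly once and for which $\langle\tau_e\mid e\in E\rangle$ is finite.
\end{proposition}
\begin{proof}
We may assume that $|\Pi|>1$. Fix a maximal torus $T$ of $N$. Let $Y$ be the closed set of all $y\in X$ such that $\tau_y$ normalizes $T$ without centralizing it. For $y\in Y$, let $r_y$ be the involution induced by $\tau_y$ on the real cocharacter space of $T$. The $r_y$ generate a finite group, because $N_{\GL(A)}(T)/C_{\GL(A)}(T)$ is finite.

\begin{step}{1}
$Y$ meets every class.
\end{step}
The classes are conjugate under $G$. So the form is non-constant on the connected set $C\times C$ for every class $C$, and $C$ contains a toric linked pair $a,b$. The torus $T_0=\gamma_{a,b}(\C)$ is inverted by $\tau_a$.

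A semisimple automorphism of a linear algebraic group stabilizes a maximal torus \cite[Theorem 7.5]{St}. So $\tau_a$ normalizes a maximal torus of $C_N(T_0)$. This is a maximal torus of $N$ containing $T_0$. Conjugating it to $T$ inside $N$ moves $a$ into $Y\cap C$.

\begin{step}{2}
Each $r_y$ is a reflection, and it determines the class of $y$.
\end{step}
Let $T^-\neq1$ be the largest subtorus of $T$ inverted by $\tau_y$. Avoiding countably many proper closed subsets, choose $t\in T^-$ such that $(y,t(y))\neq0$ and $\langle t^2\rangle$ is dense in $T^-$. Then $t^2=\tau_{t(y)}\tau_y\in\gamma_{y,t(y)}(\C)$. So $\dim T^-=1$, and $r_y$ is a reflection.

If $y,z$ lie in different classes, then $\tau_y\tau_z$ has order at most $3$, and so does $\tau_{t(y)}\tau_z=t^2\tau_y\tau_z$. If $r_y=r_z$, then $\tau_y\tau_z$ commutes with $t$, so $t$ has finite order. This is a contradiction.

\begin{step}{3}
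Construction of $E$.
\end{step}
Sending $r_y$ to the class of $y$ defines a map $\pi$ onto $\Pi$ with $\pi(rr'r)=\sigma_{\pi(r)}(\pi(r'))$. Choose a minimal set $R\subseteq\{r_y\mid y\in Y\}$ that is closed under mutual conjugation and has $\pi(R)=\Pi$. Then $R$ is the set of reflections of the finite reflection group $W=\langle R\rangle$. Let $\Delta$ be a set of simple reflections.

The set $\pi(\Delta)$ generates $\Pi$. So $\pi$ is injective on $\Delta$, for otherwise the reflections of a proper parabolic subgroup would map onto $\Pi$. Hence the product of distinct $r,r'\in\Delta$ has order $2$ or $3$, according as $\pi(r),\pi(r')$ are perpendicular or adjacent. Thus $W$ is simply laced.

In a simply laced Weyl group, any two distinct reflections are simultaneously conjugate to two simple reflections. Indeed, after a choice of signs their roots form a basis of the system $A_1\times A_1$ or $A_2$ of all roots in their plane, and such a basis extends to a basis of the whole root system \cite[VI.1.7, Proposition 24]{Bou}. So $\pi\colon R\to\Pi$ is bijective. As $\Pi$ is connected, $R$ is a single conjugacy class of $W$.

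For each $r\in\Delta$, choose $y(r)\in Y$ inducing $r$. The $\tau_{y(r)}$ satisfy the Coxeter relations, so $r\mapsto\tau_{y(r)}$ extends to a homomorphism $\rho\colon W\to\Aut(A)$. Fix $r\in\Delta$, and let $E$ be the $\rho(W)$-orbit of $y(r)$. The axis $\rho(w)(y(r))$ has Miyamoto involution $\rho(wrw^{-1})$ and class $\pi(wrw^{-1})$. So $E$ is closed, it meets every class, and its involutions lie in the finite group $\rho(W)$.

Finally, if $e,e'\in E$ lie in the same class, then $\tau_e=\tau_{e'}$. For $z$ in an adjacent class, we get $\tau_z(e)=\tau_e(z)=\tau_{e'}(z)=\tau_z(e')$, so $e=e'$.
\end{proof}

\section{$n$-generated primitive axial algebras of Jordan type}

We first prove a more precise version of part (ii) of the Main Theorem over $\C$.

\begin{theorem}\label{thm:C}
Let $A$ be a primitive axial algebra of Jordan type $\half$ over $\C$, generated by $n$ axes. If perpendicular classes annihilate each other, then $\dim A\leq h(n)$.
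\end{theorem}
\begin{proof}
Suppose first that $\Pi$ is not connected. Then $S$ splits into two non-empty parts whose closures annihilate each other. So $A=A'+A''$ with $A'A''=0$, where $A'$ and $A''$ are generated by the two parts. Axes of $A'$ and of $A''$ are axes of $A$, so the classes of $A$ are those of $A'$ together with those of $A''$. We conclude by induction on $n$ and \cref{lem:growth}. So let $\Pi$ be connected.

\begin{case}{1}
$(a,b)=1$ whenever $a,b$ lie in the same class.
\end{case}
Any $a,b\in\overline S$ satisfy $ab=0$ or $\epsilon_{a,b}\in\{0,-3\}$. By \cref{lem:baric}, \cref{pr:mod3} applies to $\overline S$.

\begin{case}{2}
Some class contains axes $a,b$ with $(a,b)\neq1$.
\end{case}
Let $E$ be as in \cref{pr:section}. For $x\in X$, let $e(x)$ be the point of $E$ in the class of $x$. Write $S=\{s_1,\dots,s_n\}$ and $s_i=g_i(e(s_i))$, where $g_i$ is a product of elements $\tau_b\tau_a$ with $a,b\in X$ linked.

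In each factor, replace $b$ by a point $b(t)$ on the curve of $a,b$ that is a rational function of $t$, with $b(0)=a$ and $b(1)=b$. (In the toric case, take $\lambda$ to be an affine function of $t$.) We obtain rational curves $s_i(t)$ in the class of $s_i$, with $s_i(0)=e(s_i)$ and $s_i(1)=s_i$.

Choose monomials in the $s_i$ that form a basis of $A$. The determinant of the same monomials in the $s_i(t)$ is a non-zero rational function of $t$. So for all large $m$, the axes $b_i:=s_i(3^m)$ generate $A$. Moreover, $b_i$ tends $3$-adically to $e(s_i)$ as $m\to\infty$.

Choose an ultrametric norm on $A$, compatible with $|\cdot|_3$, that is invariant under the finite group $\langle\tau_e\mid e\in E\rangle$ and has $\|e\|\leq1$ for $e\in E$. Let $0<\kappa<1$. For large $m$, \eqref{eq:tau} gives
\[ \|b_i-e(s_i)\|\leq\kappa,\qquad\|\tau_{b_i}-\tau_{e(s_i)}\|\leq\kappa , \]
and hence $\|\tau_{b_i}\|\leq1$. Let $Y$ be the closure of $\{b_1,\dots,b_n\}$. Since $e(\tau_{b_i}(y))=\tau_{e(s_i)}(e(y))$, induction and the ultrametric inequality give
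\[ \|y-e(y)\|\leq\kappa\qquad\text{for all }y\in Y. \]
So $Y$ is bounded. If $\kappa$ is small enough, then $|(y,y')-1|_3<1$ for all $y,y'\in Y$ in the same class, and hence $|\epsilon_{y,y'}|_3<1$. Axes $y,y'$ in different classes satisfy $yy'=0$ or $\epsilon_{y,y'}=0$. So \cref{pr:mod3} applies to $Y$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The bounds are attained by \cref{ex:hall}. If $\eta\neq\half$, then $\overline S$ is an $n$-generated Fischer space by \eqref{eq:HRS}. It spans $A$, so (i) follows from \cref{thm:fischer}.

Let $\eta=\half$ and $\operatorname{char}\F=0$. As $A$ has countable dimension, the algebra, its generators and its form are defined over a countable subfield of $\F$, which embeds in $\C$. Changing scalars in this way affects neither the dimension nor the condition $K(A)=0$. So $A$ is finite-dimensional by \cref{pr:finite}, and $\dim A/K(A)\leq h(n)$ by \cref{lem:K,lem:flat,thm:C}.

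Finally, suppose that (ii) fails for a fixed $n$ in infinitely many prime characteristics $p_1<p_2<\cdots$. By \cref{lem:K}, there are $n$-generated algebras $A_i$ in characteristic $p_i$ with $K(A_i)=0$ and $\dim A_i>h(n)$. Let $A^*$ be a non-principal ultraproduct of the $A_i$. It is an algebra over a field of characteristic zero, and the generators of the $A_i$ give $n$ axes of $A^*$.

The subalgebra $A$ generated by these axes is finite-dimensional, by the previous case. So there is a finite set of monomials, including the generators, whose span is closed under multiplication. By \L o\'s's theorem, the same monomials span almost all $A_i$. Hence $A=A^*$ and $\dim A>h(n)$. If $a,b\in\overline S$ and $ab\in A^\perp$, then the corresponding product lies in $A_i^\perp$, and so vanishes, for almost all $i$. Thus $K(A)=0$, which contradicts the result in characteristic zero.
\end{proof}

\begin{corollary}\label{cor:classes}
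Let $A$ be a primitive axial algebra of Jordan type in characteristic zero, generated by a set $S$ of $n$ axes. Then $\dim A/A^\perp\leq h(n)$. Moreover, $\dim A\leq h(n)$ in each of the following cases:
\begin{enumerate}
\item the Frobenius form is non-degenerate, for instance if $A$ is simple;
\item no two axes in $\overline S$ are orthogonal, for instance if $A$ is baric, i.e., has a homomorphism onto $\F$ sending $S$ to $1$;
\item $A$ is a Jordan algebra, and the graph on $S$ defined by $(a,b)\neq0$ is connected.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $K(A)\subseteq A^\perp$, and $K(A)=0$ in cases (i) and (ii). In case (iii), we may assume that $\eta=\half$ and $\F=\C$. All pairs of axes are solid by the Peirce decomposition, so there is only one class, and \cref{thm:C} applies.
\end{proof}

\begin{remark}
The flat ideal can be non-zero. In the Jordan algebra of upper triangular $2\times2$ matrices, the axes $e_{11}$ and $e_{22}+e_{12}$ have product $\half e_{12}\in A^\perp$. Modulo $3$, such a pair need not satisfy either alternative in the definition of a Fischer space, which is why \cref{pr:mod3} does not apply. We do not know whether $\dim A\leq h(n)$ always holds when $n\geq5$ and $K(A)\neq0$.
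\end{remark}

\end{document}
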